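# Strange nonchaotic attractors in driven delay equations: existence and unbounded dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak, slow, quasiperiodic sinusoidal driving creates a strange nonchaotic attractor (SNA) near every stable generic fold of a delay equation, under a Brjuno condition on the frequencies. The SQUID with delay feedback is an example. Identically driven copies synchronize, while almost any phase mismatch produces recurrent bursts. We also show that delay SNAs need not be low-dimensional: a smooth scalar equation with two drive frequencies has SNAs of box dimension $\tau+5/2$ for arbitrarily large delays $\tau$.

## 1. Introduction

Four decades after strange nonchaotic attractors were described [1], proofs of their existence remain much scarcer than observations. The proofs mostly concern pinched maps [2], linear cocycles [3,4] and forced interval or circle maps [5–7]. In continuous time, the classical examples come from linear equations [4,8]. The closest result to ours is due to Fuhrmann [9]. It treats a Riccati equation forced by a compactly supported bump at Diophantine frequencies, and small perturbations of that equation. Fuhrmann expected any $C^2$ forcing with a unique nondegenerate extremum to serve as well. For the sinusoidally driven SQUID [10] we know of no proof, with or without delay.

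A second question is how large an SNA can be. In the rigorous dimension results known to us [6,9,11–13], the box dimension exceeds that of the drive by one. Prasad, Agrawal and Ramaswamy [14] examined delay systems, whose phase space is infinite-dimensional. They found numerical evidence for SNAs and reported that these remain low-dimensional.

Here we address both questions. Theorem 1 gives SNAs near any stable generic fold of a delay equation, with asymptotic formulas for their location and Lyapunov exponent. Its main step confirms Fuhrmann's expectation, for a class of frequencies that includes some Liouville ones. Theorem 2 shows that delay alone can make the box dimension arbitrarily large.

Synchronization on SNAs was observed in [15] and, for delay systems, in [14]. We prove that it occurs for equal drive phases and describe how it fails for unequal ones.

Section 2 contains the models, the two theorems and their proofs. Section 3 treats synchronization, and Section 4 summarizes the results and their limits.

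## 2. Delay SNAs

By an SNA we mean a measurable invariant graph over the torus of drive phases, with finitely many values per phase, that has two properties. Its largest Lyapunov exponent in the space of histories is negative, and it does not agree almost everywhere with a continuous graph. Integrals over tori are normalized.

The first model is the delayed SQUID of [14],

$$\ddot x+\gamma\dot x+x+q_2\sin2\pi x=q_1\sin\theta_1(t)+\beta\sin\theta_2(t)+\epsilon[x(t-\tau)-x(t)].\tag{1}$$

We treat it as a case of

$$\dot X=f(X_t,\mu,d(t)),\qquad d(t)=\kappa^2\sum_{j=1}^DA_j\sin\theta_j(t),\qquad\theta(t)=\theta+\kappa\delta\omega t.\tag{2}$$

Here $f$ is smooth, $X_t\in C([-\tau,0],\mathbb R^n)$ is the history, $\mu$ is a real parameter, and $\theta\in\mathbb T^D=(\mathbb R/2\pi\mathbb Z)^D$ with $D\ge2$. The unit vector $\omega$ has rationally independent components and satisfies

$$\int_0^1\frac{dz}{z\,T(z)}<\infty,\qquad T(z)=\inf\{s\ge1:\operatorname{dist}(s\omega,0)\le z\}.\tag{3}$$

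All Diophantine vectors satisfy (3). So does $\omega$ whenever $\omega_1/\omega_2$ is a Brjuno number, meaning that its continued-fraction denominators obey $\sum n_k^{-1}\log n_{k+1}<\infty$. Indeed, $T(z)\ge cn_k$ for $z<c/n_k$.

Let $f(0,0,0)=0$, $\mathcal L=D_1f(0,0,0)$ and $\Delta(z)=zI-\mathcal L(e^{z\cdot}I)$. We call the origin a *stable generic fold* if two conditions hold.

- The function $\det\Delta$ has a simple zero at $0$ and no other zero with $\operatorname{Re}z\ge0$.
- For left and right null vectors $\ell,\mathbf e$ of $\Delta(0)$ with $\ell\Delta'(0)\mathbf e=1$, the numbers $k_2=\frac12\ell D_1^2f(\mathbf e,\mathbf e)$, $k_\mu=\ell f_\mu$ and $k_d=\ell f_d$ are nonzero at the origin.

The second model is a scalar equation with gated feedback,

$$\dot x(t)=P(t)\left[-x(t-\tfrac12)+A\sin\pi(\varphi+\rho t)\,\frac{x(t-\tau)}{\sqrt{1+x(t-\tau)^2}}\right],\qquad\tau=N-\tfrac12.\tag{4}$$

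Here $N\ge1$ is an integer and $0<\rho<1$. The gate $P\ge0$ is smooth and 1-periodic, vanishes on $[\frac12,1]$, and has mean one. Put $\sigma=\frac12\left|A\int_0^1P(t)e^{i\pi\rho t}dt\right|$. The integral is nonzero, so $\sigma>1$ for large $A$.

**Theorem 1.** *Let (2) have a stable generic fold, let all $A_j\ne0$, and assume (3). Put*

$$F(\theta)=\sum_j\big(|k_2k_dA_j|-k_2k_dA_j\sin\theta_j\big).$$

*For all sufficiently small $\kappa,\delta>0$ there is a value*

$$\mu_c=-\frac{\kappa^2}{k_2k_\mu}\Big(|k_2k_d|\sum_j|A_j|+O(\kappa+\delta)\Big)$$

*at which (2) has a single-valued SNA $\Gamma$ with the following properties.*

*(a) Its largest Lyapunov exponent is $\lambda=-\kappa\big(2\int\sqrt F\,d\theta+o(1)\big)$ as $\kappa,\delta\to0$.*

*(b) There is an open ball $U$ of histories such that, for almost every $\theta$ and all $X_0\in U$,*

$$\limsup_{t\to\infty}t^{-1}\log\|X_t-\Gamma(\theta(t))\|\le\lambda.$$

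*(c) The support of the invariant measure on $\Gamma$ lies in a manifold of dimension $D+1$ and has at least two points over almost every phase. Hence every function equal to $\Gamma$ almost everywhere is discontinuous almost everywhere.*

**Theorem 2.** *Let $\rho$ be Diophantine and $\sigma>1$. Then (4) has a $2^N$-valued SNA, defined over a set of phases of full measure, with largest Lyapunov exponent $-(2/N)\log\sigma$. For almost every $\varphi$ it attracts all solutions with $x(1),\dots,x(N)\neq0$. Its Hausdorff dimension is $2$, and its box dimension is $N+2=\tau+\frac52$.*

**Application to the SQUID.** Assume $\gamma>|\epsilon|\tau$. Choose $x_*>0$ with $\tan2\pi x_*=2\pi x_*$ and $\cos2\pi x_*<0$. Put $q_*=-1/(2\pi\cos2\pi x_*)$ and $\mu=q_2-q_*$. At the equilibrium $x_*$,

$$\det\Delta(z)=z\Big(z+\gamma+\epsilon\int_0^\tau e^{-zs}ds\Big).$$

The bracket has positive real part when $\operatorname{Re}z\ge0$. Also

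$$(k_2,k_\mu,k_d)=\frac{(-2\pi^2x_*,\;x_*/q_*,\;1)}{\gamma+\epsilon\tau}.$$

For a weak, slow drive with $q_1,\beta>0$ in a fixed ratio, equation (1) therefore has an SNA at

$$q_2=q_*+(1+o(1))(q_1+\beta)\,q_*/x_*.$$

This covers the golden-mean frequency ratio and the values $\gamma=\tau=2$, $\epsilon=0.01$ of [14]. If a constant bias is added and used as the parameter, the same calculation applies to every $q_2>1/2\pi$, and to the double-well Duffing oscillator with the same feedback.

### The scalar problem

Theorem 1 will be reduced to

$$\dot\theta=\delta\omega,\qquad\dot u=V(\theta,u)=b+F(\theta)-u^2+R_b(\theta,u).\tag{5}$$

Now $F\ge0$ is any $C^2$ function with a single zero, at which its Hessian $H$ is positive definite. Put

$$M=3+\max\sqrt F,\qquad J=[-M,M],\qquad\Lambda=2\int\sqrt F\,d\theta.$$

The remainder $R_b\in C^2(\mathbb T^D\times J)$ depends continuously on $b\in[-1,1]$ and has norm at most $r\le1$. Thus $V<0$ for $|u|\ge M-1$.

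Let $K_b$ be the compact set of points whose entire orbit stays in $\mathbb T^D\times J$. When it is nonempty, it projects onto $\mathbb T^D$.

**Proposition 3.** *Assume (3), and let $\delta,r$ be sufficiently small. There is a least $b=b_c$ with $K_b\neq\emptyset$, and $b_c=O(\delta+r)$. The upper boundary $\psi(\theta)$ of $K=K_{b_c}$ satisfies*

$$\int V_u(\theta,\psi(\theta))\,d\theta=-\Lambda+o(1).$$

*The support $\Sigma$ of the invariant measure on its graph has at least two points over almost every $\theta$.*

In the proof, the positive constants $c,C$ depend only on $F$ and $\omega$. The symbol $o(1)$ is uniform as $\delta+r\to0$.

The threshold and the bounding graph are standard tools [16]. The idea that passages from contraction to expansion become rarer at each scale underlies [3–5,9]. Those works estimate derivatives of iterated curves inductively. We instead use a midpoint comparison (Step 3) and an induction along a single orbit (Step 4).

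**Step 1: the threshold.** Let $Q(\theta)=\max_uV(\theta,u)$. Since $V_{uu}=-2+O(r)$, the implicit function theorem gives $Q=b+F+O(r)$ in $C^2$. Thus $Q$ has a unique minimum, and $Q-Q_{\min}$ is comparable to the squared distance from it.

Along an orbit put $a=V_u(\theta,u)$. By concavity, $Q-V$ is comparable to $a^2$. Differentiating $a$ therefore gives

$$\dot a=m_1a^2-m_2Q+O(\delta),\qquad c\le m_1(t),m_2(t)\le C.\tag{6}$$

If $Q_{\min}>C\delta$, then $\dot a<0$ wherever $a=0$. The region $a\le0$, $u\le M$ is then forward invariant, so $K_b\ne\emptyset$.

Suppose instead that $Q_{\min}=-p^2$ with $p^2\ge C\delta$, $p>0$, and that $K_b\neq\emptyset$. An orbit in $K_b$ through the minimizing phase has $\dot a\ge c(a^2+p^2)$ for a time $cp/\delta$. During this time $\arctan(a/p)$ increases by at least $cp^2/\delta$. This forces $p^2=O(\delta)$.

The set of $b$ with $K_b\ne\emptyset$ is closed, contains $1$ and excludes $-1$. At its minimum $b_c$, the two observations give

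$$|Q_{\min}|\le C\delta,\tag{7}$$

so $b_c=O(\delta+r)$. From now on we fix $b=b_c$ and move the minimum of $Q$ to $\theta=0$.

**Step 2: motion between passages.** Put $h=\sqrt\delta$ and $g(\theta)=h+\operatorname{dist}(\theta,0)$. Then $|Q|\le Cg^2$ and $|\dot g|\le h^2$.

If $|a|\ge C_1g$ with $C_1$ large, (6) gives $\dot a\ge ca^2>C_1|\dot g|$. This inequality persists in one time direction and makes $a$ blow up. Hence

$$|a|\le Cg\quad\text{on }K.\tag{8}$$

For large $B_0$, we have $Q\ge cg^2$ whenever $\operatorname{dist}(\theta,0)\ge B_0h$. In that region (6) gives, for a small constant $c_1$,

$$\frac{d}{dt}\frac ag\le-cg\qquad\text{if }|a|\le c_1g.\tag{9}$$

Choose $B$ so that any phase within $B_0h$ of the origin is at most a time $B/h$ away from the transversal disc

$$\Pi=\{y:\ y\cdot H\omega=0,\ |y|\le Bh\}.$$

Fix an orbit in $K$. Its *passages* are the successive times $t_j$, $j\in\mathbb Z$, at which $\theta(t)\in\Pi$. They are at least $S_0=T(2Bh)/\delta$ apart.

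Inequality (9) applies on $[t_j+B/h,\,t_{j+1}-B/h]$. There $a/g$ visits $[-c_1,c_1]$ at most once, moving downwards, and $\int g\,dt\le C$ over that visit. Choose $t_j'$ in this time interval so that, within it, $a>0$ before $t_j'$ and $a<0$ afterwards.

Set $\chi_0=1$ on $[t_j,t_j')$ and $\chi_0=-1$ on $[t_j',t_{j+1})$. Since $g\le Ch$ within time $B/h$ of a passage, (8) gives

$$\int_{t_j}^{t_{j+1}}(c_1g-\chi_0a)_+\,dt\le C.\tag{10}$$

**Step 3: long regular passages have almost the same phase.** A small constant $\eta>0$ will be fixed below. For $L\ge1/\delta$, call $t_j$ *$L$-regular* if the set

$$\{t:\ |t-t_j|\le s,\ \chi_0(t)\ne\operatorname{sgn}(t-t_j)\}$$

is null for $s\le1/\delta$ and has length at most $\eta s$ for all $s\le L$.

**Lemma 4.** *The phases of two $L$-regular passages differ by at most $e^{-c_3L}$, for a constant $c_3>0$.*

*Proof.* Translate both passages to $t=0$. This gives orbits $(y_i+\delta\omega t,u_i(t))$ with $y_i\in\Pi$, $i=1,2$. Put

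$$y=y_1-y_2,\qquad\zeta=|y|,\qquad v=u_1-u_2.$$

Let $P_0(t)=(\bar y+\delta\omega t,\bar u(t))$ be their midpoint, and let $P_s=P_0+s(y,v)$ for $|s|\le\frac12$. Since $\zeta\le2Bh$, the values of $g$ along this segment are comparable. We write $g(t)$ for the value at $P_0$.

*Weights.* Let $E_i=(c_1g_i-\operatorname{sgn}(t)a_i)_+$, with $g_i,a_i$ evaluated on orbit $i$. By (10) and regularity, $|\int_0^tE_i|$ is at most $C$ for $|t|\le1/\delta$. It is at most $C+C\eta|t|$ for $|t|\le L$, once $1/S_0\le\eta$.

The number $V_u(P_s)$ lies between $a_1$ and $a_2$, up to an error $O(r\zeta)=o(1)g$. Let $\alpha(t)$ be either $V_u(P_0)$ or $\int_{-1/2}^{1/2}V_u(P_s)ds$. Then, for a constant $c_2>0$,

$$|\alpha|\le Cg,\qquad\operatorname{sgn}(t)\alpha\ge c_2g-E_1-E_2.$$

Put $G(t)=c_2|\int_0^tg|$. It is comparable to $h|t|+\delta t^2$ for $|t|\le1/\delta$, and to $|t|$ for $|t|\ge1/\delta$. We can therefore fix $\eta$ so small that

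$$\int_t^{t'}\alpha\ge\tfrac78G(t')-G(t)-C\tag{11}$$

whenever $t$ lies between $0$ and $t'$ and $|t'|\le L$.

For either choice of $\alpha$, the weight $w_\alpha=\exp(-\int_0^t\alpha)$ consequently satisfies

$$e^{-CG}\le w_\alpha\le Ce^{-7G/8},\qquad\frac ch\le\int_{-L}^Lw_\alpha\le\frac Ch,\qquad w_\alpha(\pm L)\le Ce^{-cL}.\tag{12}$$

*The difference of the orbits.* With the second choice of $\alpha$,

$$\dot v=\alpha v+\phi,\qquad\phi=\int_{-1/2}^{1/2}V_\theta(P_s)\cdot y\,ds.$$

On the segment, $V_\theta=\nabla Q+O(rg)$, because $u$ is within $Cg$ of the maximizer of $V$.

For $|t|\le h^{-3/2}$ the phase is $O(\sqrt h)$, so $\nabla Q(\theta)=H\theta+o(1)|\theta|$. Since $y\cdot H\omega=0$, we obtain $\phi=\phi_0+o(1)\zeta g$, with the constant $\phi_0=y\cdot H\bar y$. For $|t|\ge h^{-3/2}$ we have $|\phi-\phi_0|\le C\zeta g$ and $hG\ge c$. Hence, throughout $[-L,L]$,

$$|\phi-\phi_0|\le o(1)\,\zeta g(1+G).$$

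Integrate $(w_\alpha v)'=w_\alpha\phi$ over $[-L,L]$. By (12), $\int w_\alpha g(1+G)\le C$, and so

$$|\phi_0|/h\le o(1)\zeta+Ce^{-cL}.$$

As $h\le g$, it follows that $|\phi|\le Zg(1+G)$ with $Z=o(1)\zeta+Ce^{-cL}$.

Now solve for $v$ inwards from $\pm L$. For $\pm t\ge0$, (11) gives

$$|v(t)|\le Ce^{G(t)-7G(\pm L)/8}+CZ(1+G(t))e^{G(t)/8}.$$

Let $w$ be the weight belonging to $\alpha=V_u(P_0)$. The last bound and (12) yield

$$\int_{-L}^Lwv^2\le CZ^2/h+CLe^{-cL}.\tag{13}$$

*The midpoint.* Its defect as a solution of (5) is

$$W=\dot{\bar u}-V(P_0)=\frac12\int_{-1/2}^{1/2}\big(\tfrac12-|s|\big)\,D^2V(P_s)[(y,v),(y,v)]\,ds.$$

For $|t|\le h^{-3/2}$, positivity of $H$ gives $W\ge c\zeta^2-Cv^2$. At all times $W\ge-C\zeta^2-Cv^2$. Thus $W\ge(c-ChG)\zeta^2-Cv^2$ on $[-L,L]$. Using $\int whG\le C$, (12) and (13), we find

$$\int_{-L}^LwW\ge c\zeta^2/h-CLe^{-cL}.\tag{14}$$

Since $K$ projects onto the torus, it contains an orbit $u(t)$ over the midpoint phase. Concavity in $u$ gives

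$$(\bar u-u)'\ge V_u(P_0)(\bar u-u)+W.$$

Multiplying by $w$ and integrating shows that $\int_{-L}^LwW\le Ce^{-cL}$. Together with (14), this gives $\zeta^2\le CLe^{-cL}$. The lemma follows because $L\ge1/\delta$ is large. ∎

**Step 4: every ergodic measure on $K$ has exponent $\pm\Lambda+o(1)$.** For $n\ge1$ put $L_n=2^n/\delta$ and $S_n=T(e^{-c_3L_n})/\delta$. Monotonicity of $T$ and (3) give

$$\eta_0:=\sum_{n\ge0}\frac{L_{n+1}}{S_n}\le\frac2{T(2Bh)}+C\delta\int_0^1\frac{dz}{zT(z)}=o(1).$$

Assume $4\eta_0<\min(\eta,1)$. Starting from $\chi_0$, we construct functions $\chi_n:\mathbb R\to\{\pm1\}$ whose upward jumps are passages at least $S_n$ apart.

Let $t$ be an upward jump of $\chi_n$. Keep it if both adjacent intervals of constancy have length at least $L_{n+1}$. Otherwise reverse the sign on one adjacent interval of length less than $L_{n+1}$. This removes $t$ and one downward jump, and creates no jump. The changes do not interfere with each other, since $S_n>4L_{n+1}$. Call the result $\chi_{n+1}$.

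Suppose $t$ survives in $\chi_{n+1}$. For $k\le n$, the set $\{\chi_{k+1}\ne\chi_k\}$ consists of intervals shorter than $L_{k+1}$, attached to *other* upward jumps of $\chi_k$. It misses $[t-s,t+s]$ if $s<S_k/2$. For every $s$, it meets that interval in length at most $4sL_{k+1}/S_k$.

Summing over $k$ shows that $t$ is $L_{n+1}$-regular. By Lemma 4, the surviving jumps are at least $S_{n+1}$ apart. This completes the induction.

For every $n$, the set $\{\chi_n\ne\chi_0\}$ has upper density at most $\eta_0$. The jumps of $\chi_n$ occur at a rate of at most $2/S_n$, which tends to zero. Also $\chi_0=\operatorname{sgn}a$ outside a set of upper density at most $2B/(hS_0)\le\eta_0$. Thus, for each fixed $s$, the times at which exactly one of $a(t)$ and $a(t+s)$ is positive have upper density at most $4\eta_0$.

Let $\mathfrak m$ be an ergodic measure on $K$, and put $p=\mathfrak m\{a>0\}$. Apply the ergodic theorem in $t$, and then average over $s$. The result is $2p(1-p)\le4\eta_0$. Hence $p=o(1)$ or $p=1-o(1)$.

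Finally, the time derivative of $Fu-u^3/3$ has zero mean, and $V=F-u^2+o(1)$. Therefore $\int(F-u^2)^2d\mathfrak m=o(1)$. Since $a=-2u+O(r)$ and $\mathfrak m$ projects to Lebesgue measure, $\int|a|\,d\mathfrak m=\Lambda+o(1)$. Consequently

$$\int a\,d\mathfrak m=\pm\Lambda+o(1).\tag{15}$$

**Step 5: the upper graph is nonchaotic.** Let $\psi_s(\theta)$ be the value, on arrival at phase $\theta$, of the solution started from $u=M$ a time $s$ earlier. As $s\to\infty$ it decreases to an invariant graph in $K$, which must be $\psi$.

Put $v_s=\psi_s-\psi>0$ and evaluate $a$ on $\psi$. The equation for a difference of solutions, together with $v_{s+t}\le v_s$, gives

$$\log v_s(\theta+\delta\omega)-\log v_s(\theta)\ge\int_0^1(a-Cv_s)(\theta+\delta\omega t)\,dt.$$

Sum this along a typical orbit. Since $v_s$ is bounded above, $\int a\,d\theta\le C\int v_s\,d\theta$. The right side tends to zero as $s\to\infty$, so $\psi$ takes the minus sign in (15).

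**Step 6: the upper graph is strange.** We use the semi-uniform ergodic argument of [17]. Suppose that, for some $s$, every orbit in $\Sigma$ has $\int_0^sa\,dt\le-1$. The time-$s$ map then sends a sufficiently thin vertical neighbourhood of $\Sigma$ into the neighbourhood of half that thickness. The neighbourhood remains trapping for $b$ slightly below $b_c$, which contradicts minimality.

Thus $\Sigma$ contains arbitrarily long orbit segments with $\int a\,dt>-1$. A limit of their empirical measures has an ergodic component $\mathfrak m'$ with $\int a\,d\mathfrak m'\ge0$.

The graph of $\psi$ is invariant and carries only one invariant probability measure, whose exponent is negative. Hence $\mathfrak m'$ gives the graph measure zero. Both measures are supported in $\Sigma$ and project to Lebesgue measure. Almost every fibre of $\Sigma$ therefore has at least two points. This proves Proposition 3. ∎

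After rescaling time, Fuhrmann's family with a general forcing is $\dot u=b+(1-b)F-u^2$. To apply Proposition 3, take $R_b=-bF$, with the factor $b$ clipped to a small fixed interval. Then $Q_{\min}=b$, so (7) shows that the clipping is inactive at $b_c$ for small $\delta$. This gives the extension anticipated in [9].

### Proof of Theorem 1

Make (2) autonomous by adjoining

$$\dot p_j=i\Omega\omega_jp_j,\qquad\dot\mu=\dot\Omega=0,\qquad d=\sum_j\operatorname{Im}p_j.$$

The linearization at the origin has no unstable spectrum. We use the centre manifold theorem for retarded equations, with asymptotic phase [18], in the following form.

There is a locally invariant $C^3$ manifold tangent to the centre subspace, and there are constants $C,\beta_0>0$ with this property. Each initial state near the origin, at distance $\varrho$ from the manifold, has a companion orbit on the manifold. The two orbits stay within $C\varrho e^{-\beta_0t}$ of each other as long as the companion stays in a fixed neighbourhood of the origin. They have the same $\mu,\Omega,p$, since differences in these variables cannot decay.

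Let $\xi$ be the spectral coordinate of $X_t$ along $\mathbf e$. On the manifold,

$$X_t=\xi\mathbf e+O(|\mu|+|p|+\xi^2+\Omega^2),$$

$$\dot\xi=\ell\,[f(X_t,\mu,d)-\mathcal LX_t]=k_2\xi^2+k_\mu\mu+k_dd+\cdots.$$

The omitted terms are either quadratic with a factor $\mu$ or $p$, or of third order. Set

$$p_j=\kappa^2A_je^{i\theta_j},\quad\Omega=\kappa\delta,\quad u=-\frac{k_2\xi}\kappa,\quad b=-\frac{k_2k_\mu\mu}{\kappa^2}-|k_2k_d|\sum_j|A_j|.$$

In the time $\kappa t$ we obtain (5) with $r=O(\kappa)$. The function $F$ has a single nondegenerate zero, because all $A_j\neq0$. Proposition 3 gives $\mu_c$. Let $\Gamma$ be the image of $\psi$ in the manifold; then (c) follows.

The exponent along the manifold is $\lambda=-\kappa(\Lambda+o(1))$, which exceeds $-\beta_0$ for small $\kappa$. Linearizing the companion estimate shows that every solution of the variational equation differs by $O(e^{-\beta_0t})$ from one tangent to the manifold. Hence $\lambda$ is the largest exponent, which is (a).

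For (b), let $U$ be a ball of radius $c\kappa$ about the constant history $\xi\mathbf e$ corresponding to $u=M-\frac12$. If $c$ and $\kappa$ are small, the companion starts in $[M-1,M]$ for every $\theta$. It therefore stays between $\psi$ and $M$. In the rescaled time, concavity gives

$$0\le u(t)-\psi(\theta(t))\le2M\exp\int_0^tV_u\big(\theta(s),\psi(\theta(s))\big)\,ds.$$

The ergodic theorem now gives (b). ∎

### Proof of Theorem 2

The notation in this proof is independent of the preceding ones. Write $\|\cdot\|$ for the distance to the integers, and let $\|k\rho\|\ge c|k|^{-\nu}$ for $k\ne0$.

Using a gated delay to erase the current state is a known device [19]. Here it reduces (4) to $N$ interleaved pinched maps of the type in [1,2]. For a single map, the filling of a region by narrow spikes was studied in [11]. We must show that the $N$ families of spikes can be adjusted independently, although they all depend on one phase.

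**The attractor.** For $n\ge1$, a solution has the constant value $x_n=x(n)$ on $[n-\frac12,n]$. Integration across a gate gives

$$x_{m+N}=2\sigma\sin\pi(\vartheta+m\rho)\,\frac{x_m}{\sqrt{1+x_m^2}},\qquad m\ge1,\tag{16}$$

where $\vartheta$ differs from $\varphi$ by a constant. For $t\in[m+2N,m+2N+1]$, the whole history is a locally Lipschitz function of $t$, the phase and $x_m,\dots,x_{m+N-1}$.

Put $\alpha=N\rho$ and $s(\vartheta)=4\sigma^2\sin^2\pi\vartheta$. In the variable $y=x^{-2}$, equation (16) becomes

$$y_{m+N}=\frac{1+y_m}{s(\vartheta+m\rho)}.$$

It is solved by $y_m=Y(\vartheta+m\rho)$, where

$$Y=\sum_{k\ge1}Z_k,\qquad Z_k(\vartheta)=\prod_{j=1}^ks(\vartheta-j\alpha)^{-1}.$$

The series converges almost everywhere, since $\int\log s=2\log\sigma>0$. The signs of $N$ consecutive values $x_m$ are free and determine all the others. We thus obtain $2^N$ bounded entire solutions of (4), whose histories form the attractor.

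Over $kN$ time units, differences in $y$ are multiplied by $\sigma^{-2k+o(k)}$, for almost every phase. After one step $y\ge(2\sigma)^{-2}$, and $y^{-1/2}$ is Lipschitz on that range. This proves attraction.

The derivative of (16) has modulus $|x_{m+N}/x_m|^3/s$. On the attractor, $\log|x_{m+N}/x_m|$ is an integrable coboundary and so has mean zero. Each of the $N$ subsequences therefore has exponent $-(2/N)\log\sigma$. They determine the history, so this is the largest exponent.

**A product estimate.** Let $d_k(\vartheta)=\min_{1\le j\le k}\|\vartheta-j\alpha\|$. We claim that

$$Z_k\le C\sigma^{-k}d_k^{-2},\qquad|(\log Z_k)'|\le Ck/d_k.\tag{17}$$

The second bound follows by differentiation. For the first, take $0<r<1$ and use

$$|2\sin\pi z|\ge\max(|2\sin\pi z|,r)\,\min(1,\|z\|/r).$$

The logarithm of the first factor is continuous with nonnegative mean. By unique ergodicity, the product of $k$ such factors along an orbit is at least $c_r\sigma^{-k/4}$.

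At most $1+Ckz^{1/\nu}$ of the points $\vartheta-j\alpha$ lie within $z$ of an integer. So minus the logarithm of the product of the second factors is at most

$$\int_{\min(d_k,r)}^r(1+Ckz^{1/\nu})\frac{dz}z\le\log\frac1{d_k}+Ckr^{1/\nu}.$$

For small fixed $r$ we obtain $\prod_{j\le k}|2\sin\pi(\vartheta-j\alpha)|\ge cd_k\sigma^{-k/2}$. This proves (17).

**Hausdorff dimension.** For $0\le i<N$ put $Y_i(\vartheta)=Y(\vartheta+i\rho)$. Its poles are

$$\vartheta_{i,k}=(kN-i)\rho,\qquad k\ge1,$$

and these points are distinct for distinct pairs $(i,k)$. Define

$$\mathcal D_b=\{\vartheta:\ \|\vartheta-\vartheta_{i,k}\|\ge be^{-\sqrt k}\text{ for all }i,k\}.$$

We take the attractor over $\bigcup_{b>0}\mathcal D_b$ with the multiples of $\rho$ removed. This set is invariant and has full measure.

On $\mathcal D_b$, the $k$th term of $Y_i$ has Lipschitz constant at most $C_bk\sigma^{-k}e^{3\sqrt k}$. For two points closer than $\frac b2e^{-\sqrt k}$, this follows by applying (17) between them. For other pairs it follows from the first bound in (17).

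These constants are summable, so $Y_i$ is Lipschitz on $\mathcal D_b$. The attractor is therefore a countable union of Lipschitz images of planar sets. It projects onto almost all of the phase torus, so its Hausdorff dimension is $2$.

**Box dimension.** Let $\mathcal S\subset(\mathbb R/\mathbb Z)\times\mathbb R^N$ be the support of the image of Lebesgue measure under $\vartheta\mapsto(\vartheta,Y_0,\dots,Y_{N-1})$.

**Lemma 5.** *A point $(\vartheta^0,y_0,\dots,y_{N-1})$ of $\mathcal S$ stays in $\mathcal S$ when any one coordinate $y_i$ is increased by any $w>0$.*

*Proof.* Fix $\eta>0$. The phases mapped within $\eta$ of the given point meet some $\mathcal D_b$ in a set $E$ of positive measure. Constants may now depend on $b$, $w$ and $\eta$. Say that $\vartheta$ *avoids* $(j,k)$ if $\|\vartheta-\vartheta_{j,k}\|\ge\frac b2e^{-\sqrt k}$.

Choose $k_0$ so that the bounds (17), with $d_k=\frac b2e^{-\sqrt k}$, sum to less than $\eta$ over $k>k_0$. Choose an interval $I$ of length less than $\eta$ about a density point of $E$, on which the partial sums of order $k_0$ vary by less than $\eta$. Then the following holds for $k_0\le k_1\le\infty$:

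(∗) If $\vartheta\in I$ avoids $(j,k)$ for all $k\le k_1$, then the partial sum of $Y_j(\vartheta)$ of order $k_1$ is within $4\eta$ of $y_j$.

*Choice of a pole.* Let $n_0$ be large. Remove from $I$ the open intervals of radius $be^{-\sqrt k}$ about all $\vartheta_{j,k}$ with $k\le\log^3n_0$. The remainder contains $I\cap\mathcal D_b$, so it has a component of length at least $c/\log^3n_0$.

Since $\alpha$ is Diophantine, the points $\vartheta_{i,n}$ with $n_0\le n\le2n_0$ are $n_0^{-c}$-dense. One of them, $\vartheta^*=\vartheta_{i,n}$, lies in the middle third of that component.

Every other pole with $k\le n^3$ is at least $cn^{-3\nu}$ from $\vartheta^*$. For $k>\log^3n_0$, this is much larger than both $e^{-\sqrt k}$ and $\sigma^{-n/4}$. Consequently every point $\vartheta^*+z$ with $0<z\le\sigma^{-n/4}$ lies in $I$ and avoids all $(j,k)\ne(i,n)$ with $k\le n^3$.

*Choice of a height.* Put

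$$S(z)=\sum_{k=n}^{n^3}Z_k(n\alpha+z),\qquad0<z\le\sigma^{-n/4}.$$

This function is continuous. Its first term and (17) give

$$(2\sigma)^{-2n}(\pi z)^{-2}\le S(z)\le C\sigma^{-n}z^{-2},\qquad|(\log S)'(z)|\le Cn^3/z.$$

Thus $S(\sigma^{-n/4})\to0$ as $n\to\infty$, and $S(z_1)=w$ for some $z_1\ge e^{-Cn}$. For large $n$ we have $|S-w|<\eta$ on $[(1-n^{-4})z_1,z_1]$, an interval of length at least $e^{-C'n}$.

The phases that fail to avoid some $(j,k)$ with $k>n^3$ have total measure $O(n^{3/2}e^{-n^{3/2}})$. Hence, for a set of $z$ of positive measure in that interval, $\vartheta^*+z$ avoids every pair except $(i,n)$.

At these phases, (∗) gives $|Y_j-y_j|\le4\eta$ for $j\ne i$. In $Y_i$, the terms with $k<n$ sum to within $4\eta$ of $y_i$. Those with $n\le k\le n^3$ sum to within $\eta$ of $w$. By (17), the remaining terms sum to at most

$$C\sum_{k>n^3}\sigma^{-k}\big(e^{2Cn}+e^{2\sqrt k}\big)<\eta.$$

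Since $\eta$ was arbitrary, the lemma follows. ∎

Apply the lemma to each coordinate in turn. For almost every $\vartheta$, the closure of the set of points $(\vartheta,|x_0|,\dots,|x_{N-1}|)$ on the attractor then contains the box

$$\{\vartheta\}\times\prod_{i=0}^{N-1}\big[0,Y_i(\vartheta)^{-1/2}\big].$$

This closure has positive $(N+1)$-dimensional volume.

For $t\in[\frac12,1]$ modulo $1$, evaluating the history at $0,-1,\dots,1-N$ returns $N$ consecutive values $x_m$. Hence a Lipschitz image of part of the attractor's closure has positive $(N+2)$-dimensional volume. The lower box dimension is therefore at least $N+2$.

By the remark after (16), the attractor lies in a Lipschitz image of a bounded subset of $\mathbb R^{N+2}$. This gives the matching upper bound. Finally, the boxes persist when any null set of phases is removed, so the graph cannot agree almost everywhere with a continuous one. ∎

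## 3. Synchronization

Consider two uncoupled copies $X,X'$ of the system in Theorem 1, with initial histories in $U$ and drive phases $\theta$ and $\theta+y$.

For $y=0$ and almost every $\theta$, part (b) gives

$$\|X_t-X_t'\|\le e^{(\lambda+o(1))t}\qquad(t\to\infty),$$

which is complete synchronization. If $y=\kappa\delta\omega s$, the same bound holds for $\|X_{t+s}-X_t'\|$. This is the time-shifted synchronization described in [14]. Likewise, two identically driven solutions covered by Theorem 2 synchronize when the signs of $x(1),\dots,x(N)$ agree.

A typical mismatch behaves differently. The next statement is a form of the phase sensitivity studied in [20].

**Corollary 6.** *For the system in Theorem 1 there is $c_0>0$ such that, for almost every $(\theta,y)$,*

$$\limsup_{t\to\infty}\|X_t-X_t'\|\ge c_0.$$

*For these pairs, the time average of $\|X_t-X_t'\|$ depends only on $y$ and tends to zero as $y\to0$.*

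*Proof.* By Theorem 1(b) and the ergodic theorem, the time average equals $\int\|\Gamma(\theta+y)-\Gamma(\theta)\|\,d\theta$. It tends to zero by continuity of translation in $L^1$.

By the same two facts, the upper limit is at least

$$O(y)=\operatorname*{ess\,sup}_\theta\|\Gamma(\theta+y)-\Gamma(\theta)\|.$$

The function $O$ is measurable, even and subadditive. By Theorem 1(c), some fibre of the support contains two distinct points. Call their distance $3c_0$.

If $\{O<c_0\}$ had positive measure, Steinhaus's theorem would give $O<2c_0$ near $y=0$. The values of $\Gamma$ at almost every pair of nearby phases would then differ by less than $2c_0$. This contradicts the presence of the two points in the support. ∎

Reducing the mismatch therefore makes the bursts rarer, but their height stays above $c_0$.

## 4. Summary

We have proved that SNAs occur near every stable generic fold of a delay equation under weak, slow sinusoidal driving satisfying (3). This includes the delayed SQUID whenever $\gamma>|\epsilon|\tau$. These attractors lie in a manifold of dimension $D+1$ and synchronize under a common drive. Low dimension is not a general property of delay SNAs: in (4), throughout the range $\sigma>1$, the box dimension grows linearly with the delay while the Hausdorff dimension stays equal to two.

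Theorem 1 gives an SNA at a critical value of one parameter, and it bounds the box dimension only from above. It does not cover the strong drive or the Rössler system simulated in [14]. Equation (4) was designed for Theorem 2, and it remains open whether the SQUID itself has high-dimensional SNAs at long delays.
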